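\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\comin}{\delta^{\ast}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}

\title{The error term for spanning spheres in Dirac hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Georgakopoulos, Haslegrave, Montgomery, and Narayanan conjectured that minimum supported codegree $n/2$ forces a spanning $(k-1)$-sphere in a tightly connected $k$-graph on $n$ vertices. Illingworth, Lang, M\"uyesser, Parczyk, and Sgueglia showed that $n/2+o(n)$ suffices. We reduce their error term to $n^{1-1/(k4^k)}$. For $k=3$ we remove it, which proves the conjecture for large $3$-graphs. For every $k\ge4$ we show that the conjecture is false. Together, our bounds show that the true error term has the form $n^{1-2^{-\Theta(k)}}$ as $k$ grows.
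\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, a graph with $n\ge3$ vertices and minimum degree at least $n/2$ has a Hamilton cycle. Such a cycle is a triangulated circle through all the vertices, and Gowers and Conlon (see~\cite{GHMN}) asked for analogues in higher dimensions. A \emph{sphere} in a $k$-graph $H$ is a set of edges, called its \emph{facets}, that generates a simplicial complex homeomorphic to $\bS^{k-1}$. It is \emph{spanning} if it uses every vertex of $H$.

A set of vertices is \emph{supported} if it lies in an edge. The \emph{minimum supported codegree} $\comin(H)$ is the least number of edges containing a supported $(k-1)$-set. We call $H$ \emph{tightly connected} if it has no isolated vertices and any two edges are joined by a sequence of edges in which consecutive ones share $k-1$ vertices. Georgakopoulos, Haslegrave, Montgomery, and Narayanan~\cite{GHMN} proposed the following extension of Dirac's theorem.

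\begin{conjecture}\label{conj}
If $n>k\ge2$ and $H$ is a tightly connected $n$-vertex $k$-graph with $\comin(H)\ge n/2$, then $H$ has a spanning sphere.
\end{conjecture}

Illingworth, Lang, M\"uyesser, Parczyk, and Sgueglia~\cite{ILMPS} obtained the conclusion when $\comin(H)\ge n/2+\eps n$, with $\eps>0$ fixed and $n$ large. To our knowledge this is the best previous bound. Our first result saves a power of $n$ in the error term.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and let $n$ be sufficiently large. Every $n$-vertex $k$-graph $H$ without isolated vertices and with $\comin(H)\ge n/2+n^{1-1/(k4^k)}$ has a spanning sphere.
\end{theorem}

For $3$-graphs no error term is needed.

\begin{theorem}\label{thm:three}
Let $n$ be sufficiently large. Every $n$-vertex $3$-graph $H$ without isolated vertices and with $\comin(H)\ge n/2$ has a spanning sphere.
\end{theorem}

In every higher uniformity Conjecture~\ref{conj} fails, and for $k\ge5$ a polynomial error term is unavoidable.

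\begin{theorem}\label{thm:lower}
For every $k\ge4$ there is $c_k>0$ such that, for all large $n$, some tightly connected $n$-vertex $k$-graph $H$ without a spanning sphere satisfies
\[
\comin(H)\ge \frac n2+
\begin{cases}
c_4\log n/\log\log n&\text{if }k=4,\\
n^{c_k}&\text{if }k\ge5.
\end{cases}
\]
For $k\ge5$ one can take $c_k>1-j2^{1-j}$, where $j=\lfloor (k-1)/2\rfloor$.
\end{theorem}

Spanning spheres have also been studied under other degree conditions. For $3$-graphs, the asymptotic codegree threshold was found in~\cite{GHMN}, and the asymptotic vertex degree threshold by Allsop, Lamaison, Lang, and Rathke~\cite{ALLR}. Di Braccio, Hearn, Lada, Neve, and Zhang~\cite{DHLNZ} determined the codegree forcing a spanning tight component in a $4$-graph. Letzter and Ranganathan~\cite{LR} proved essentially exact supported codegree bounds for Hamilton cycles.

\subsection{Proof outline}

\subsubsection*{Upper bounds}
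We split most edges of $H$ into boundedly many \emph{hubs}. Two disjoint edges of the same hub lie on a common small sphere, even after a small linear number of other vertices is deleted. We show that $\comin(H)\ge n/2$ gives a spanning sphere as soon as consecutive hubs are joined by one small sphere each. This step uses the Absorption Method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}, which was applied to surfaces in~\cite{GHMN}, and shrinking random sets in the manner of iterative absorption. As in~\cite{ILMPS}, the final sphere is glued together from spheres found in small blow-ups.

The surplus over $n/2$ is therefore needed only to build boundedly many \emph{bridges} between hubs, and a counting argument does this with a polynomial surplus. For $k=3$ we show that two hubs suffice and describe them. We then build a bridge of logarithmic size using no surplus.

\subsubsection*{Lower bounds}
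We join two halves of the vertex set along a $(k-1)$-graph $Z$, so that a spanning sphere has to contain a mod $2$ cycle of $Z$. The surplus over $n/2$ is about $\comin(Z)/2$. We then construct $Z$ at random so that $\comin(Z)$ is large but none of its cycles fits into a triangulation of $\bS^{k-1}$.

\subsection{Open problems}
Let $n/2+g_k(n)$ be the least minimum supported codegree that forces a spanning sphere in a tightly connected $n$-vertex $k$-graph. For $k\ge5$ and large $n$, our results give
\[
n^{1-2^{-k/2+O(\log k)}}\le g_k(n)\le n^{1-2^{-2k-O(\log k)}}.
\]
We do not know the correct exponent, nor whether $g_4(n)$ grows polynomially. Theorem~\ref{thm:three} is optimal for even $n$ and within one of optimal for odd $n$ (see Section~\ref{sec:constr}). It does not address small $n$.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} states the key lemmata and derives the three theorems from them. After some tools in Section~\ref{sec:tools}, we treat hubs and bridges in Section~\ref{sec:hubs} and assemble the spanning sphere in Section~\ref{sec:ext}. Section~\ref{sec:three} deals with $3$-graphs, and Section~\ref{sec:barriers} constructs $Z$.

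\section{Preliminaries, key lemmata, and proofs of the main results}\label{sec:prelim}

\subsection{Notation and definitions}
Throughout, $k\ge3$ and $H$ is a $k$-graph on a set $V$ of $n$ vertices. We identify hypergraphs with their edge sets. For a set $F$ of at most $k-1$ vertices, $N(F)$ is the set of $x\notin F$ such that $F\cup\{x\}$ is supported. If $F$ is supported, then $|N(F)|\ge\comin(H)$. The \emph{link} of $F$ is $L(F)=\{e\sm F: F\subseteq e\in H\}$. A \emph{tight walk} is a sequence of vertices in which any $k$ consecutive ones form an edge. We write $K(a_1,\dots,a_k)$ for the complete $k$-partite $k$-graph with the given part sizes. The notation $a\ll b$ means that $a>0$ is sufficiently small in terms of $b$. Logarithms are natural.

A \emph{connector} for disjoint edges $e,f$ is a sphere in $H$ with $e$ and $f$ as facets. Its \emph{interior} consists of its vertices outside $e\cup f$. The \emph{order} of a sphere is its number of vertices.

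\begin{definition}[Hubs and bridges]
A \emph{$\mu$-hub} is a set $E$ of at least $\mu n^k$ edges such that, for all disjoint $e,f\in E$ and every set $W$ of at most $\mu n$ vertices, there is a connector for $e,f$ of order at most $1/\mu$ whose interior avoids $W$.

Let $\eta_k=1/(4\cdot3^kk!)$. A \emph{$\mu$-hub system} is a family $E_1,\dots,E_r$ of pairwise disjoint $\mu$-hubs that together contain all but at most $\eta_kn^k$ edges of $H$. Note that $r\le1/\mu$.

A \emph{bridge} between edge sets $E$ and $E'$ is a connector for some disjoint $e\in E$ and $e'\in E'$, which are its \emph{ends}.
\end{definition}

\subsection{Key lemmata}

\begin{lemma}[Hubs]\label{lem:hubs}
Let $1/n\ll\mu\ll\eta,1/k$. Every set of at least $\eta n^k$ edges of $H$ contains a $\mu$-hub.
\end{lemma}

\begin{lemma}[Extension]\label{lem:ext}
Let $1/n\ll\mu,1/k$. Suppose that $H$ has no isolated vertices, $\comin(H)\ge n/2$, and $E_1,\dots,E_r$ is a $\mu$-hub system. Suppose there are $r-1$ vertex-disjoint bridges of order at most $\sqrt n$, the $i$th being between $E_i$ and $E_{i+1}$. Then $H$ has a spanning sphere.
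\end{lemma}

The next two lemmata supply the bridges.

\begin{lemma}[Bridges]\label{lem:bridge}
Let $1/n\ll\mu,1/k$ and $\comin(H)\ge n/2+n^{1-1/(k4^k)}$. Between any two sets of at least $\mu n^k$ edges there is a bridge of order at most $6k$ that avoids any given $6k/\mu$ vertices.
\end{lemma}

\begin{lemma}[Bridges in $3$-graphs]\label{lem:bridge3}
Consider a sequence of $3$-graphs $H$ of order $n\to\infty$ with no isolated vertices and $\comin(H)\ge n/2$. There is $\mu>0$ such that infinitely many of them have a $\mu$-hub system consisting either of one hub, or of two hubs with a bridge of order at most $\sqrt n$ between them.
\end{lemma}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Repeated use of Lemma~\ref{lem:hubs} with $\eta=\eta_k$ gives a $\mu$-hub system, where $\mu$ depends only on $k$. By Lemma~\ref{lem:bridge} we can pick disjoint bridges between consecutive hubs, one at a time. Now apply Lemma~\ref{lem:ext}.
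\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemmata~\ref{lem:bridge3} and~\ref{lem:ext}, there is no sequence of counterexamples whose orders tend to infinity.
\end{proof}

\subsection{Lower bound constructions}\label{sec:constr}
A $q$-graph is \emph{even} if it is non-empty and every $(q-1)$-set lies in an even number of its edges. A non-empty $(k-1)$-graph $Z$ is a \emph{barrier} if no even subgraph of $Z$ is isomorphic to a subcomplex of a triangulation of $\bS^{k-1}$.

\begin{lemma}\label{lem:constr}
Let $n$ be large and let $Z$ be a $(k-1)$-uniform barrier on at most $n/4$ vertices with $\comin(Z)=d$. Then there is a tightly connected $n$-vertex $k$-graph $H$ with $\comin(H)\ge\lfloor(n+d-k)/2\rfloor$ and no spanning sphere.
\end{lemma}

\begin{proof}
Let $h=\lfloor(n+d-k)/2\rfloor$. Partition $V$ into $A$ and $B$ with $|A|=h+k-1$ and $V(Z)\subsetneq A$. The edges of $H$ are the $k$-subsets of $A$, together with the $k$-sets $e$ meeting $B$ for which $e\cap A$ is contained in an edge of $Z$. Exchanging one vertex at a time, we can move from any edge meeting $B$ to an edge $z\cup\{b\}$ with $z\in Z$, and from there into $A$. So $H$ is tightly connected.

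A $(k-1)$-subset of $A$ has at least $h$ neighbours. If a supported $(k-1)$-set $R$ meets $B$, then $R\cap A$ lies in a $(k-2)$-set $F$ that is supported in $Z$. Every vertex of $(B\cup F\cup N_Z(F))\sm R$ extends $R$ to an edge. Hence $|N(R)|\ge|B|+d-1\ge h$.

Suppose that $S$ is a spanning sphere, and let $S_A$ be the set of its facets inside $A$. A facet through a vertex of $A\sm V(Z)$ belongs to $S_A$, while a facet through a vertex of $B$ does not. Let $\Sigma$ consist of the $(k-1)$-sets lying in exactly one member of $S_A$. The sphere $S$ is tightly connected, and each $(k-1)$-set supported in $S$ lies in exactly two facets. So $\Sigma$ is non-empty, and it is the mod $2$ boundary of $S_A$. In particular, $\Sigma$ is even. Each member of $\Sigma$ lies in $A$ and in an edge meeting $B$, so $\Sigma\subseteq Z$. This contradicts the fact that $Z$ is a barrier.
\end{proof}

When $Z$ is a single edge, $H$ consists of two cliques sharing $k-1$ vertices. This is the known construction from~\cite{GHMN,ILMPS}, and for $k=3$ it has $\comin(H)=\lfloor n/2\rfloor-1$. A $2$-uniform barrier is a forest, but in higher uniformities barriers can have large degree.

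\begin{lemma}[Barriers]\label{lem:barriers}
Let $k\ge4$. For all large $N$ there is a $(k-1)$-uniform barrier $Z$ on at most $N$ vertices such that
\begin{enumerate}[(a)]
\item $\comin(Z)=\Omega(\log N/\log\log N)$ if $k=4$;
\item $\comin(Z)=\Omega(N^{1-\vartheta})$ if $k\ge5$, where $\vartheta=\vartheta(k)<j2^{1-j}$ and $j=\lfloor(k-1)/2\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Combine Lemma~\ref{lem:barriers} for $N=\lfloor n/4\rfloor$ with Lemma~\ref{lem:constr}. For $k\ge5$, take $c_k$ strictly between $1-j2^{1-j}\ge0$ and $1-\vartheta$.
\end{proof}

\section{Tools}\label{sec:tools}

\subsection{Boxes}
We use a standard counting form of a theorem of Erd\H{o}s~\cite{Erdos}. It follows by applying Jensen's inequality once in each coordinate.

\begin{lemma}\label{lem:box}
Let $\mathcal F\subseteq X_1\times\dots\times X_t$ have density $\rho$. For each $i$, sample $m_i$ elements of $X_i$ uniformly and independently. With probability at least $\rho^{m_1\cdots m_t}$, every tuple formed from one sample in each coordinate belongs to $\mathcal F$.
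\end{lemma}

Our samples will be vertices or pairs of vertices. A successful outcome in which all sampled vertices are distinct is an \emph{$(m_1,\dots,m_t)$-box} of $\mathcal F$. For bounded $t$ and $m_i$, the probability that two sampled vertices coincide, or that one lies in a given set $W$, is $O((1+|W|)/n)$.

\subsection{Geometric observations}
Suppose the vertex sets of two spheres intersect exactly in a common facet. Deleting this facet from their union gives a sphere, and we call this operation \emph{gluing}. We write $*$ for the join of complexes, where a pair of vertices is regarded as a copy of $\bS^0$. The join of a triangulated sphere with a new pair, its \emph{suspension}, is a sphere of one dimension higher. All balls and spheres that we construct are piecewise linear.

The following is essentially~\cite[Lemma~5.4]{ILMPS}.

\begin{lemma}\label{lem:partite}
Let $\ell\ge2$. In each of $K(2,\dots,2,\ell,\ell)$ and $K(2,\dots,2,3,3,3)$, any two disjoint edges are facets of a spanning sphere.
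\end{lemma}

\begin{proof}
Take iterated suspensions of a $2\ell$-cycle, or of two octahedra glued along a facet. These spheres have two disjoint facets. Permuting vertices within parts moves them to the prescribed edges.
\end{proof}

We also need a variant of~\cite[Lemma~5.7]{ILMPS} in which vertices are only doubled.

\begin{lemma}\label{lem:ball}
Let $t\ge k$ and let $P_1,\dots,P_t$ be disjoint pairs such that every transversal of $k$ consecutive pairs is an edge of $H$. Then some of these edges form a $(k-1)$-ball with boundary $P_{t-k+2}*\dots*P_t$, one of whose facets is a transversal of $P_1,\dots,P_k$.
\end{lemma}

\begin{proof}
For $t=k$, take the cone over $P_2*\dots*P_k$ with apex in $P_1$. For $t>k$, write $P_{t-k+1}=\{x,x'\}$, $P_t=\{y,y'\}$ and $Q=P_{t-k+2}*\dots*P_{t-1}$. By induction there is a suitable ball with boundary $\{x,x'\}*Q$. Attach the cone with apex $y$ over the $(k-2)$-ball $x*Q$. The result is a ball with boundary $\{y,x'\}*Q$. Now attach the cone with apex $y'$ over $x'*Q$.
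\end{proof}

\section{Hubs and bridges}\label{sec:hubs}

\begin{proof}[Proof of Lemma~\ref{lem:hubs}]
Let $\mu\ll c''\ll c'\ll\xi\ll c\ll\eta,1/k$. Define a graph $\Gamma$ on the given set of edges by joining $e$ and $f$ if they are disjoint edges of a copy of $K(2,\dots,2)$ in $H$. In that case they have a connector with empty interior. By Lemma~\ref{lem:box}, $\Gamma$ has at least $2cn^{2k}$ edges. So Szemer\'edi's Regularity Lemma~\cite{Sz} gives a $\xi$-regular pair $(X,Y)$ in $\Gamma$ of density at least $c$ with $|X|,|Y|\ge c'n^k$.

Let $E$ consist of the members of $X$ with at least $c|Y|/2$ neighbours in $Y$, so that $|E|\ge|X|/2$. Take disjoint $e,f\in E$ and a set $W$ of at most $\mu n$ vertices. By regularity, all but $2\xi|X|$ members of $X$ have at least $c^2|Y|/4$ common neighbours with each of $e$ and $f$. Hence $\Gamma$ has at least $c''n^{3k}$ walks $eg_1g_2g_3f$. In only $O_k(\mu n^{3k})$ of them do the sets $g_i$ meet each other or $W\cup e\cup f$. Choose any other walk and glue its four connectors along $g_1,g_2,g_3$. This shows that $E$ is a $\mu$-hub.
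\end{proof}

\begin{lemma}[Merging]\label{lem:merge}
Let $1/n\ll\mu'\ll\mu,\rho,1/k$ and let $E,E'$ be $\mu$-hubs. Suppose that at least $\rho n^{2k}$ tight walks on $2k$ vertices begin with an edge of $E$ and end with an edge of $E'$. Then $E\cup E'$ is a $\mu'$-hub.
\end{lemma}

\begin{proof}
Let $e\in E$ and $e'\in E'$ be disjoint, and let $|W|\le\mu'n$. By Lemma~\ref{lem:box}, the family of walks has a $(2,\dots,2)$-box $P_1,\dots,P_{2k}$ avoiding $W\cup e\cup e'$. Apply Lemma~\ref{lem:ball} to $P_1,\dots,P_{2k-1}$ and cone off the boundary with a vertex of $P_{2k}$. This gives a sphere with disjoint facets $g\in E$ and $g'\in E'$. Glue to it a connector for $e,g$ and a connector for $g',e'$, whose interiors avoid $W$ and all vertices chosen before.
\end{proof}

\begin{lemma}[Enlarging]\label{lem:enlarge}
Let $1/n\ll\mu'\ll\mu,\eta,1/k$ and $\comin(H)\ge0.4n$. Let $E_1,\dots,E_r$ be disjoint $\mu$-hubs containing all but $2\eta_kn^k$ edges. Then there are disjoint $\mu'$-hubs $E_i'\supseteq E_i$, for $i\in[r]$, containing all but $\eta n^k$ edges.
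\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hubs}, all but $\eta n^k$ of the remaining edges can be partitioned into at most $1/\mu''$ sets that are $\mu''$-hubs, where $\mu''=\mu''(\eta,k)$. Let $E$ be one of them. Every ordered edge begins at least $(n/3)^k$ tight walks on $2k$ vertices. At most $2k!\eta_kn^k=(n/3)^k/2$ of these end outside $E_1\cup\dots\cup E_r$. So for some $i$, at least $\mu\mu''3^{-k}n^{2k}/2$ such walks lead from $E$ to $E_i$. We add $E$ to this $E_i$. Boundedly many applications of Lemma~\ref{lem:merge} complete the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bridge}]
Let $\theta=1/(k4^k)$. Take an ordered edge $a_1\dots a_k$ from the first set and $b_1\dots b_k$ from the second. Choose $u_1,\dots,u_{k-1}$ in turn so that $a_1\dots a_ku_1\dots u_{k-1}$ and $b_1\dots b_ku_1\dots u_{k-1}$ are both tight walks. Two supported $(k-1)$-sets have at least $2n^{1-\theta}$ common neighbours. So the resulting tuples
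\[
\bigl((a_1,b_1),\dots,(a_k,b_k),u_1,\dots,u_{k-1}\bigr)
\]
have density $\rho\ge\mu^2n^{-(k-1)\theta}$ in the product $(V^2)^k\times V^{k-1}$ of $2k-1$ factors. Since $\rho^{2^{2k-1}}=\Omega(n^{-1/2})$, Lemma~\ref{lem:box} gives a $(2,\dots,2)$-box avoiding the given vertices.

Let $A_i,B_i,U_i$ be the pairs of sampled values of $a_i,b_i,u_i$. Apply Lemma~\ref{lem:ball} to $A_1,\dots,A_k,U_1,\dots,U_{k-1}$ and to $B_1,\dots,B_k,U_1,\dots,U_{k-1}$. Both balls have boundary $U_1*\dots*U_{k-1}$. They share no other face, because no face contains a whole pair $U_i$. Their union is the required bridge.
\end{proof}

\section{Extension}\label{sec:ext}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
Fix constants
\[
1/n\ll1/\ell\ll\nu\ll\mu'\ll\eta\ll\xi\ll\beta\ll\mu,1/k.
\]

\emph{Absorbers.}
An \emph{absorber} is a copy of $K(2,3,3,2,\dots,2)$ that avoids the bridges and has all its edges in one hub $E_i$. It \emph{absorbs} a vertex $v$ outside it if adding $v$ to its first part gives a copy of $K(3,3,3,2,\dots,2)$ in $H$. Fix two disjoint edges of each absorber as its \emph{ends}. By Lemma~\ref{lem:partite}, they are facets of a sphere spanning the absorber, and also of one spanning the absorber together with $v$.

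For each $v$, there are at least $(n/2)^k$ tuples $(x_1,\dots,x_k)$ such that $vx_2\dots x_k$ and $x_1\dots x_k$ are edges. For at least half of them, $x_1\dots x_k$ lies in one of the hubs. By Lemma~\ref{lem:box}, $v$ is absorbed by at least $cn^{2k+2}$ absorbers, where $c=c(\mu,k)>0$.

There are at most $n^{2k+2}$ absorbers. Select each independently with probability $\beta n^{-2k-1}/2$. The expected number of intersecting pairs of selected absorbers is $O_k(\beta^2n)$. By the inequalities of Chernoff and Markov, there is an outcome with at most $\beta n$ absorbers, with $O_k(\beta^2n)$ intersecting pairs, and with at least $c\beta n/4$ absorbers for each vertex. Discard the intersecting ones. Every vertex is still absorbed by at least $\beta^2n$ of the remaining, vertex-disjoint, absorbers.

For each $i$, list these absorbers in $E_i$ in some order, and join the second end of each to the first end of the next by a connector of order at most $1/\mu$. We choose the connectors greedily, with interiors avoiding the absorbers, the bridges and each other. This gives a \emph{chain} with two free ends, unless the list is empty. The set $W$ of all vertices in chains and bridges has size at most $\sqrt\beta n$, which justifies the greedy choices.

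\emph{Reservoir and layers.}
Let $H'$ arise from $H$ by deleting $W$, except for the boundedly many vertices in free ends of chains and in ends of bridges. The sets $E_i\cap H'$ are $(\mu/2)$-hubs of $H'$, and Lemma~\ref{lem:enlarge} applies to them. We obtain $\mu'$-hubs $E_i'\supseteq E_i\cap H'$ of $H'$ that contain all but $\eta n^k$ of its edges.

Take $p_1,\dots,p_t$ with sum $1-\xi$ and $p_{i+1}=0.99p_i$, where $t$ is least such that $p_t\le\xi$. Then $p_t\ge\xi/3$. Independently put each vertex of $V\sm W$ into a set $R$ with probability $\xi$, and into $V_i$ with probability $p_i$. With high probability these sets have $1+o(1)$ times their expected sizes, and the following hold.
\begin{enumerate}[(R1)]
\item For every supported $F$ with $|F|<k$ and every $i$, the ratios $|N(F)\cap V_i|/|V_i|$ and $|N(F)|/n$ differ by at most $0.01$.
\item Any two disjoint edges of the same $E_j'$ have a connector of order at most $1/\mu'$ whose interior lies in $R$ and avoids any given $\nu n$ vertices.
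\end{enumerate}
Both follow from Chernoff's inequality. For (R2), note that two such edges have either a connector with empty interior or at least $\mu'^2n/2$ connectors of order at most $1/\mu'$ with disjoint interiors in $V\sm W$. Each of these interiors lies in $R$ with probability at least $\xi^{1/\mu'}$.

\emph{Covering the layers.}
A \emph{piece} is a sphere of order at least $2\ell$ with two disjoint facets, its \emph{ends}, in a common hub $E_j'$. We find vertex-disjoint pieces in stages $i=1,\dots,t-1$. In stage $i$, let $U\subseteq V_i$ and $U^+\subseteq V_{i+1}$ be the sets of currently uncovered vertices. We check below that $|U^+|\ge0.53|V_{i+1}|$ throughout, and that $|U^+|\ge0.93|V_{i+1}|$ as long as $|U|>0.4|V_i|$. By (R1), each supported set of fewer than $k$ vertices then has at least $0.02|V_{i+1}|$ neighbours in $U^+$.

While $|U|\ge\xi|V_i|$, define a family of tuples by the first applicable rule.
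\begin{enumerate}[(a)]
\item If at least half of the $u\in U$ have $|N(u)\cap U|\ge0.01|V_i|$, take the ordered edges in $U^2\times(U^+)^{k-2}$.
\item Otherwise, suppose that $|U|>0.4|V_i|$. By (R1) we have $|U|\le0.52|V_i|$. Moreover, at least half of the $u\in U$ have $|N(u)\cap V_i|\le0.61|V_i|$, and hence $|N(u)\cap V_{i+1}|\le0.63|V_{i+1}|$. Extend such a $u$ to an ordered edge $uxy\mathbf w$ using vertices of $U^+$, where $\mathbf w$ is a $(k-3)$-tuple. Both $N(ux\mathbf w)$ and $N(uy\mathbf w)$ lie in $N(u)$, so they share at least $(0.98-0.63-0.07)|V_{i+1}|$ vertices $z\in U^+$. Take all these tuples $(u,x,y,\mathbf w,z)$.
\item Otherwise, take the ordered edges in $U\times(U^+)^{k-1}$.
\end{enumerate}
In each case the density of the family is bounded below in terms of $\xi$ and $k$. Since $\eta\ll\xi$, there is a $j$ such that in at least a $1/(2r)$-fraction of the tuples the first $k$ entries form an edge of $E_j'$. We apply Lemma~\ref{lem:box} to these tuples.

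In cases (a) and (c), an $(\ell,\ell,2,\dots,2)$-box spans a piece by Lemma~\ref{lem:partite}. In case (b), take a $(4\ell,\ell,\ell,2,\dots,2)$-box. Form a $2\ell$-cycle alternating between the samples of $x$ and $y$, and suspend it with the two samples of $z$. Subdivide each of the $4\ell$ resulting triangles into three, using its own sample of $u$. Finally, suspend with the $k-3$ pairs sampled for $\mathbf w$. All facets have the form $uxy\mathbf w$, $uxz\mathbf w$ or $uyz\mathbf w$, and there are two disjoint ones of the first form. So we again have a piece. We remove its vertices and continue.

Apart from $2k-4$ vertices per piece, rules (a), (b) and (c) use $0$, $1/2$ and $1$ vertices of $U^+$ per vertex of $U$, respectively. Rule (b) covers at most $0.12|V_i|+4\ell$ vertices of $U$. Rule (c) is used only once $|U|\le0.4|V_i|$. Thus the stage uses at most $(0.46+2k/\ell)|V_i|+2\ell\le0.47|V_{i+1}|$ vertices of $V_{i+1}$, and at most $0.07|V_{i+1}|$ of them before rule (c) is first used. This proves the two bounds on $|U^+|$.

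\emph{Completing the sphere.}
List the chain of $E_1$, the pieces with ends in $E_1'$, the first bridge, the chain of $E_2$, the pieces with ends in $E_2'$, and so on. Consecutive items have facing ends in a common hub $E_j'$. There are at most $n/\ell$ items, so by (R2) we can join these ends by connectors with disjoint interiors in $R$.

The uncovered vertices number at most $|R|+|V_t|+\xi n\le\beta^2n$. Assign them greedily to distinct absorbers that absorb them. In each absorber take a sphere, containing both ends, that spans the absorber and its assigned vertex, if any. We now have a sequence of spheres covering $V$ in which consecutive spheres meet exactly in a facet and all others are disjoint. Gluing them gives a spanning sphere.
\end{proof}

\section{Bridges in $3$-graphs}\label{sec:three}

In this section we prove Lemma~\ref{lem:bridge3}. Asymptotic notation refers to the given sequence, and estimates are uniform over the vertices or pairs concerned. We pass to subsequences freely, so a quantity that is not $o(f)$ may be assumed to be $\Omega(f)$. For $j$-tuples of vertices, \emph{almost all} means all but $o(n^j)$. For vertex sets, $X\approx Y$ means $|X\triangle Y|=o(n)$.

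\subsection{Two hubs}
Let $r$ be least such that, for some fixed $\mu>0$, infinitely many members of the sequence have a $\mu$-hub system with $r$ hubs. It exists by Lemma~\ref{lem:hubs}. We restrict to these members, and we may assume that $r\ge2$.

By Lemma~\ref{lem:enlarge} there are nested hubs $E_i^1\subseteq E_i^2\subseteq\cdots$ with the following property. For each fixed $s$ and large $n$, the sets $E_1^s,\dots,E_r^s$ form a $\mu_s$-hub system missing at most $n^3/s$ edges, where $\mu_s>0$ is a constant. Put $E_i^*=E_i^{s(n)}$, where $s(n)\to\infty$ slowly. These disjoint sets contain almost all edges, and $|E_i^*\sm E_i^s|\le n^3/s$.

\begin{claim}\label{cl:structure}
We have $r=2$. Up to exchanging the two hubs, there is a partition $V=A\cup B$ with $|A|,|B|=n/2+o(n)$ such that almost all triples inside $A$ belong to $E_1^*$, almost all edges not inside $A$ belong to $E_2^*$, and $o(n^3)$ edges have exactly two vertices in $A$.
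\end{claim}

\begin{proof}
Let $i\ne j$. We first show that there are $o(n^4)$ tuples $(v_2,v_3,v_4,v_5)$ with $v_2v_3v_4\in E_i^*$ and $v_3v_4v_5\in E_j^*$. Otherwise, for a large fixed $s$, there are $\Omega(n^4)$ such tuples for $E_i^s$ and $E_j^s$. For a small constant $c>0$, discard the $O(cn^4)$ tuples in which $v_2v_3$ lies in fewer than $cn$ edges of $E_i^s$, or $v_4v_5$ in fewer than $cn$ edges of $E_j^s$. The others extend to $\Omega(n^6)$ tight walks $v_1\dots v_6$ from $E_i^s$ to $E_j^s$. By Lemma~\ref{lem:merge}, this contradicts the minimality of $r$.

Let $d_i(p)$ be the degree of a pair $p$ in $E_i^*$, and label each supported pair by an $i$ maximising $d_i(p)$. We have shown that $\sum_pd_i(p)d_j(p)=o(n^4)$ for $i\neq j$. By Cauchy--Schwarz, $\sum_p\min\{d_i(p),d_j(p)\}=o(n^3)$. So in almost every edge of $E_i^*$ all three pairs have label $i$. In particular, each label is used $\Omega(n^2)$ times. It now suffices to show that $r=2$ and that, up to $o(n^2)$ exceptions, the pairs labelled $1$ are precisely the pairs inside a set $A$ of size $n/2+o(n)$. Indeed, almost all edges through these pairs then lie inside $A$, and each of these pairs has degree at least $n/2$.

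Call an edge \emph{mixed} if its pairs do not all have the same label. Choose $\eps=o(1)$ such that almost all vertices lie in at most $\eps^2n^2$ mixed edges, and call these vertices \emph{typical}. Let $\Gamma_i(v)$ be the set of $u$ such that $uv$ has label $i$. A typical vertex $v$ \emph{sees} $i$ if $|\Gamma_i(v)|\ge\eps n$. In that case some pair $uv$ labelled $i$ lies in at most $2\eps n$ mixed edges, so $|\Gamma_i(v)|\ge n/2-2\eps n$.

Suppose that no typical vertex sees two labels. The sets $V_i$ of typical vertices seeing $i$ are then disjoint, and almost all pairs labelled $i$ lie inside $V_i$. Hence $|V_i|=\Omega(n)$, and some $v\in V_i$ has $|\Gamma_i(v)\sm V_i|=o(n)$. Thus $|V_i|\ge n/2-o(n)$. It follows that $r=2$ and that $A=V_1$ is as required.

Now suppose that a typical vertex $v$ sees, say, $1$ and $2$. Put $A=\Gamma_1(v)$ and $B=V\sm A\approx\Gamma_2(v)$. The link $L(v)$ has $o(n^2)$ edges between $A$ and $B$, and its non-isolated vertices have degree at least $n/2$. So it contains almost all pairs inside $A$ and inside $B$. Therefore almost all pairs in $A$ have label $1$ and almost all pairs in $B$ have label $2$. Every triple contains a pair inside $A$ or inside $B$, so $r=2$.

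Suppose that both labels occur $\Omega(n^2)$ times between $A$ and $B$. Then $\Omega(n)$ vertices $a\in A$ see $2$, and almost all of them have $\Gamma_2(a)\approx B$. Likewise, $\Omega(n)$ vertices $b\in B$ have $\Gamma_1(b)\approx A$. Almost all pairs between these two sets would carry both labels, which is impossible. By symmetry we may thus assume that label $1$ occurs $o(n^2)$ times between $A$ and $B$, as required.
\end{proof}

It remains to find a bridge of order $O(\log n)$ between $E_1^s$ and $E_2^s$ for some fixed $s$.

\subsection{Links and colours}
For $z,u\in V$ put
\[
w(z,u)=\frac{|N(zu)\cap A|\,|N(zu)\cap B|}{|A||B|}\in[0,1],
\qquad
m(u)=\frac1{|A|}\sum_{z\in A}w(z,u),
\]
with $w(u,u)=0$. If $z,a\in A$ and $b\in B$, then one of $uza$ and $uzb$ has exactly two vertices in $A$. Hence $\sum_um(u)=o(n)$. Call a set $U\approx V$ \emph{tame} if $\max_{u\in U}m(u)=o(1)$. Tame sets exist, and for now we let $U$ be any one of them.

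Each $u\in U$ is of exactly one of the following kinds:
\begin{itemize}
\item an \emph{$A$-vertex}: $L(u)$ differs in $o(n^2)$ edges from the clique on $A$;
\item a \emph{double vertex}: $L(u)$ differs in $o(n^2)$ edges from the union of the cliques on $A$ and on $B$;
\item a \emph{$B$-vertex}: $L(u)$ has $o(n^2)$ edges inside $A$.
\end{itemize}
To see this, we work in $L(u)$. Since $m(u)=o(1)$, there is a set $A'\subseteq A$ whose vertices have neighbourhood $\approx A$, while almost all vertices of $A\sm A'$ have $o(n)$ neighbours in $A$. Counting the edges between these two sets gives $|A'||A\sm A'|=o(n^2)$. If $|A'|=o(n)$, then $u$ is a $B$-vertex. If $A'\approx A$, then there are $o(n^2)$ edges between $A$ and $B$. So almost every vertex of $B$ is isolated or has neighbourhood $\approx B$. The same count inside $B$ shows that $u$ is an $A$-vertex or double.

By Claim~\ref{cl:structure}, the set of $B$-vertices is $\approx B$. An $A$-vertex $u$ has $|N(u)\cap B|=o(n)$, as every vertex of $N(u)$ has degree at least $n/2$ in $L(u)$.

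A supported pair $p\subseteq U$ is \emph{red} if it contains no $B$-vertex and $|N(p)\cap A|\ge n/4$. It is \emph{blue} if it is not red, and either $|N(p)\cap B|\ge n/4$ or both its vertices are $B$-vertices. It is \emph{crossing} if it contains exactly one $B$-vertex. The following facts are immediate from the definitions.
\begin{enumerate}[(F1)]
\item A vertex lying in both a red and a blue pair is double. A supported pair in $U$ without a colour is crossing and has at least $n/4$ neighbours in $A$.
\item If $u\in U$ is not a $B$-vertex, then $ua$ is red for almost all $a\in A$. If $u$ is double, then $ub$ is blue for almost all $b\in B$.
\item If $u$ is a $B$-vertex, then for almost all $a\in N(u)\cap A$ we have $N(ua)\approx B$, the pair $ua$ is blue, and $a$ is double.
\end{enumerate}

\begin{claim}\label{cl:fill}
There is a fixed $s$ such that the following holds. Every red (respectively, blue) cycle $C$ of length $o(n)$ is the boundary of a triangulated disc in $H$ that has no chords, whose interior vertices avoid any given $o(n)$ vertices, and that has a facet in $E_1^s$ (respectively, $E_2^s$) disjoint from $C$.
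\end{claim}

\begin{proof}
Let $(X,i)=(A,1)$ in the red case and $(X,i)=(B,2)$ in the blue case. Let $\kappa=10^{-4}$, and call a graph \emph{full} if it misses at most $\kappa n^2$ pairs inside $X$. In a full graph, all but $n/200$ vertices of $X$ are adjacent to all but $n/20$ vertices of $X$. We call these vertices \emph{good} for the graph.

There are $\Omega(n)$ vertices whose links contain almost all pairs inside $X$. This is clear if $X=A$ or if there are $\Omega(n)$ double vertices. Otherwise, by (F3), every $B$-vertex $u$ has $|N(u)\cap A|=o(n)$, and the degree condition shows that $u$ qualifies. So for a large fixed $s$, Claim~\ref{cl:structure} gives $\Omega(n)$ vertices whose link in $E_i^s$ is full. Choose one, $c$, and let $G$ be its link in $E_i^s$. Here and below there are $\Omega(n)$ options, so each vertex we choose can be taken new and outside the forbidden set.

We first arrange that every pair of $C$ has at least $n/4$ neighbours in $X$. A pair $zz'$ violating this is blue, consists of two $B$-vertices and has at least $n/4$ neighbours in $A$. By (F3) there is a double vertex $a\in N(zz')$ with $N(za)\approx N(z'a)\approx B$. We attach the triangle $zz'a$ and replace $zz'$ by the blue path $zaz'$. Let $z_1\dots z_t$ be the resulting cycle, with indices modulo $t$.

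Next we define vertices $z_j^*$ with full links. If $L(z_j)$ is full, put $z_j^*=z_j$. If not, then $X=B$ and $z_j$ is a $B$-vertex. Moreover $|N(z_j)\cap A|>\kappa n$, since otherwise $L(z_j)$ would have at least $(n/2-\kappa n)^2/2$ edges inside $B$ and be full. By (F3) we can choose a double vertex $z_j^*$ with $N(z_jz_j^*)\approx B$.

For each $j$ choose $x_j\in N(z_jz_{j+1})\cap X$ that is good for $G$, $L(z_j^*)$ and $L(z_{j+1}^*)$. We also require $x_j\in N(z_hz_h^*)$ for those $h\in\{j,j+1\}$ with $z_h^*\ne z_h$. Then choose $y_j\in X$ adjacent to both $x_{j-1}$ and $x_j$ in both $G$ and $L(z_j^*)$. For every $j$, attach the triangles
\[
z_jz_{j+1}x_j,\quad z_j^*x_{j-1}y_j,\quad z_j^*y_jx_j,\quad cx_{j-1}y_j,\quad cy_jx_j,
\]
together with $z_jz_j^*x_{j-1}$ and $z_jz_j^*x_j$ if $z_j^*\ne z_j$. The triangles avoiding $c$ form an annulus between $C$ and the cycle $y_1x_1\dots y_tx_t$. Those through $c$ cap it off, and they lie in $E_i^s$.
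\end{proof}

\subsection{Gates and necklaces}
A \emph{gate} with \emph{terminals} $z,z'$ is a disc in $H$ of one of the following forms.
\begin{enumerate}[(G1)]
\item A single edge $zz'y$, where $zz'$ has one colour and $zy,z'y$ have the other. We call $y$ its \emph{apex}.
\item Two edges $zab$ and $z'ab$, where $za,z'a$ are red and $zb,z'b$ are blue.
\item Four edges $uza$, $uz'a$, $uzb$ and $uz'b$, where $za,z'a$ are red and $zb,z'b$ are blue.
\end{enumerate}
The boundary of a gate consists of a red path and a blue path between its terminals. By (F1), the terminals are double.

A \emph{necklace} is a cyclic sequence of $t\ge2$ gates, the $j$th having terminals $z_j$ and $z_{j+1}$ (indices modulo $t$), in which the $z_j$ and all other vertices of the gates are distinct. If $t=2$, we require that at most one gate has the form (G1). The red paths of a necklace form a cycle, and so do the blue paths. Fill both cycles by Claim~\ref{cl:fill}, using new interior vertices. The red disc and the gates together form a disc bounded by the blue cycle, so the result is a sphere. It is a bridge between $E_1^s$ and $E_2^s$, and the construction in Claim~\ref{cl:fill} gives it order $O(t)$.

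We may therefore assume that, for each tame set, \emph{there is no necklace with $O(\log n)$ gates}. We derive a contradiction.

\subsection{Exceptional vertices}
Let
\[
\zeta=\max_{u\ne u'}\frac1{|A|}\sum_{z\in A}w(z,u)w(z,u').
\]
Then $\zeta=o(1)$. Otherwise some $u\ne u'$ have $\Omega(n^5)$ tuples $(z,a,a',b,b')\in A^3\times B^2$ for which $uza$, $uzb$, $u'za'$ and $u'zb'$ are edges. By (F2) and (F3), in almost all of them the seven vertices are distinct, $za,za'$ are red and $zb,zb'$ are blue. Two such tuples differ only in $z$, and they give a necklace of two gates of the form (G3).

For $S\subseteq V$, put $\sigma_S(z)=\sum_{u\in S}w(z,u)$. We have
\[
\max\{\sigma_S(z)-1,0\}\le\max\{\sigma_S(z)^2-\sigma_S(z),0\}\le\sum_{u\ne u'\in S}w(z,u)w(z,u'),
\]
and hence
\begin{equation}\label{eq:sigma}
\frac1{|A|}\sum_{z\in A}\max\{\sigma_S(z)-1,0\}\le\zeta|S|^2.
\end{equation}
We now make our final choice of the tame set.

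\emph{Case 1: $\max_um(u)=o(1)$.} Put $U=V$ and $S_1=\varnothing$.

\emph{Case 2: $\max_um(u)=\Omega(1)$.} Let $q\to\infty$ so slowly that $q=o(n)$ and $\zeta q^2=o(1)$. Let $S_0$ consist of $q$ vertices with the largest values of $m$. By~\eqref{eq:sigma} we have $\sum_{u\in S_0}m(u)\le1+o(1)$, so $U=V\sm S_0$ is tame. Let $u^*\in S_0$ maximise $m$. By (F2), (F3) and averaging, there are vertices $a^*,b^*$ and a set $M$ of $\Omega(n)$ vertices $z$ such that $u^*za^*$ and $u^*zb^*$ are edges, $za^*$ is red and $zb^*$ is blue. Any two vertices of $M$ are the terminals of a gate (G3) whose other vertices are $u^*,a^*,b^*$. Put $S_1=S_0\cup\{a^*,b^*\}$.

In either case, two disjoint crossing pairs have $o(n)$ common neighbours in $A$. Otherwise (F2) and (F3) give a necklace of two gates of the form (G2). Hence, for fixed $\tau>0$ and large $n$, a matching of crossing pairs with at least $\tau n$ neighbours in $A$ each has at most $1/\tau$ members. Let $S_2$ be the vertex set of a maximal such matching, where now $\tau\to0$ slowly. Then $|S_2|$ grows as slowly as we wish. With $S=S_1\cup S_2$,
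\begin{equation}\label{eq:cross}
\text{every crossing pair disjoint from $S$ has $o(n)$ neighbours in $A$.}
\end{equation}
If there are only $o(n)$ double vertices, then we are in Case~1, and (F3) shows that \eqref{eq:cross} holds with $S=\varnothing$. In that situation we take $S=\varnothing$.

By (F1) and~\eqref{eq:cross}, every supported pair disjoint from $S$ has a colour. Let $D$ be the set of double vertices outside $S$, and recall that $|D\sm A|=o(n)$. Either $|D|=\Omega(n)$ or $S=\varnothing$. In the latter case $D$ is still non-empty by (F1), since the graph of supported pairs is connected and contains both colours. By Markov's inequality, \eqref{eq:sigma} and the slow growth of $|S_2|$, all but $o(|D|)$ vertices $z\in D$ satisfy
\begin{equation}\label{eq:sigmaD}
\sigma_S(z)=o(1)\ \text{ in Case 1},\qquad\sigma_S(z)\le1+o(1)\ \text{ in Case 2}.
\end{equation}

\subsection{Finding a necklace}
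The \emph{multiplicity} of a pair in $D$ is the number of gates (G1) in $H-S$ with these terminals. The pair is \emph{rich} if its multiplicity is at least $\log^2n$. A gate (G1) in $H-S$ is \emph{poor} if its pair of terminals is not rich.

\begin{claim}\label{cl:poor}
There are $o(n|D|)$ poor gates.
\end{claim}

\begin{proof}
Suppose there are $\Omega(n|D|)$. If at least half of them have terminals of multiplicity at least $6$, then there are $\Omega(n|D|/\log^2n)$ such pairs. A graph on $D$ without a $4$-cycle has $O(|D|^{3/2})$ edges, so four of these pairs form a cycle. Choosing apices greedily gives a necklace.

Otherwise, $\Omega(n|D|)$ pairs have positive multiplicity. Then $|D|=\Omega(n)$, and these pairs form $\Omega(n^4)$ cycles of length $4$. Fix one apex for each pair. For given $z\in D$ and $y\notin S$, only $o(n)$ pairs $zz'$ have apex $y$. If $y$ is a $B$-vertex, this follows from~\eqref{eq:cross}. If not, then by (F2) both $zz'$ and $yz'$ are red for almost all $z'\in D$, so $y$ is not their apex. It follows that only $o(n^4)$ of the $4$-cycles repeat an apex. Only $O(n^3)$ of them pass through one of their apices. Any other $4$-cycle gives a necklace.
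\end{proof}

\begin{claim}\label{cl:rich}
All but $o(|D|)$ vertices of $D$ lie in at least three rich pairs in Case~1, and in at least two rich pairs in Case~2.
\end{claim}

\begin{proof}
By Claim~\ref{cl:poor}, it suffices to consider a vertex $z\in D$ that satisfies~\eqref{eq:sigmaD} and is a terminal of $o(n)$ poor gates. Let $Q$ be the set of vertices forming a rich pair with $z$. We may assume that $|Q|\le2$.

As $z$ is double, almost all $(a,b)\in A\times B$ have the following properties: $a,b\notin S\cup Q$, the pair $za$ is red, the pair $zb$ is blue, and $zab$ is not an edge. For such $a$ and $b$, the sets $N(za)$ and $N(zb)$ have size at least $n/2$ and avoid $z$, $a$ and $b$. So they have at least three common vertices $u$. This gives at least $(3-o(1))|A||B|$ triples $(a,b,u)$.

At most $(|Q|+\sigma_S(z))|A||B|$ of these triples have $u\in Q\cup S$. For any other triple, $zu$ differs in colour from $za$ or from $zb$. So $zua$ or $zub$ is a gate in $H-S$ with $z$ as a terminal. This gate avoids $Q$ and is therefore poor. Each gate arises from at most $2n$ triples, so there are $o(n^2)$ such triples. Hence $|Q|+\sigma_S(z)\ge3-o(1)$, and~\eqref{eq:sigmaD} gives the claim.
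\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bridge3}]
Consider the graph of rich pairs on $D$. In Case~2, add to it the vertex $u^*$, joined to the $\Omega(n)$ vertices of $M\sm S$. By Claim~\ref{cl:rich}, in both cases the graph has average degree at least $2+\Omega(1)$. A graph with at most $n$ vertices and average degree at least $2+c$ has a cycle of length $O_c(\log n)$~\cite{AHL}, and we fix such a cycle.

For the rich pairs on the cycle, greedily choose gates (G1) in $H-S$ with distinct apices off the cycle. This is possible because each of them has at least $\log^2n$ apices. If the cycle passes through $u^*$, join the two neighbours of $u^*$ by the gate (G3) on $u^*,a^*,b^*\in S$. We obtain a necklace with $O(\log n)$ gates, which is the desired contradiction.
\end{proof}

\section{Barriers}\label{sec:barriers}

It remains to prove Lemma~\ref{lem:barriers}. A non-empty subgraph of a barrier is a barrier. Moreover, a $q$-graph with more than $d$ times as many edges as supported $(q-1)$-sets has a non-empty subgraph with $\comin>d$. To find it, repeatedly delete all edges through a $(q-1)$-set of degree at most $d$. So it suffices to construct barriers with many edges.

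\subsection{Uniformity at least five}
We use the Hard Lefschetz theorem for spheres. It is due to Adiprasito~\cite{Adi} and, in characteristic $2$, to Papadakis and Petrotou~\cite{PP}. For the form below, see Karu and Xiao~\cite[Theorem~1.2 and the remarks after it]{KX}. Recall that the Stanley--Reisner ring $\mathbb K[\Delta]$ of a complex $\Delta$ has a basis consisting of the monomials whose supports are faces.

\begin{theorem}\label{thm:HL}
Let $\Delta$ be a triangulation of $\bS^{k-1}$. There are a field $\mathbb K$ and linear forms $\theta_1,\dots,\theta_k,\omega\in\mathbb K[\Delta]$ such that, in the graded ring $R=\mathbb K[\Delta]/(\theta_1,\dots,\theta_k)$, multiplication by $\omega^{k-2i}$ is a bijection $R_i\to R_{k-i}$ for every $i\le k/2$.
\end{theorem}

The next lemma is a crude form of the Gr\"unbaum--Kalai--Sarkaria inequality, which is a known consequence (see~\cite{Adi}).

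\begin{lemma}\label{lem:GKS}
Let $m=\lfloor k/2\rfloor$ and $C=(m+1)(k+1)4^m$. If a non-empty $(k-1)$-graph $\Sigma$ is a subcomplex of a triangulation of $\bS^{k-1}$, then some supported $m$-set $F$ has $|N_\Sigma(F)|\le C$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the triangulation. By Theorem~\ref{thm:HL} with $i=k-m-1<k/2$, the ring $\mathbb K[\Delta]/(\theta_1,\dots,\theta_k,\omega)$ vanishes in degree $m+1$. Since $\mathbb K[\Sigma]$ is a quotient of $\mathbb K[\Delta]$, this gives $\dim\mathbb K[\Sigma]_{m+1}\le(k+1)\dim\mathbb K[\Sigma]_m$. Let $\varphi_i$ be the number of supported $i$-sets of $\Sigma$. Then $\dim\mathbb K[\Sigma]_{m+1}\ge\varphi_{m+1}$. Every basis monomial of degree $m$ has its support inside a supported $m$-set, so $\dim\mathbb K[\Sigma]_m\le\binom{2m-1}m\varphi_m\le4^m\varphi_m$. Thus the average of $|N_\Sigma(F)|$ is $(m+1)\varphi_{m+1}/\varphi_m\le C$.
\end{proof}

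We combine this with deletion in a random partite hypergraph. Newman and Pavelka~\cite{NP} use a similar deletion argument for the Tur\'an problem for spheres.

\begin{proof}[Proof of Lemma~\ref{lem:barriers}(b)]
Let $m$ and $C$ be as in Lemma~\ref{lem:GKS}, and note that $j=k-1-m\ge2$. An even $q$-partite $q$-graph has at least $2^q$ edges. This follows by induction, since each part has at least two non-isolated vertices and their links are even. So if $\Gamma$ is an even $j$-partite $j$-graph with $f$ edges and $v$ vertices, none isolated, then each degree is at least $2^{j-1}$. Hence $v\le j2^{1-j}f$, which gives $(v-j)/(f-1)<j2^{1-j}$. There are finitely many such $\Gamma$ with $v\le C$. We can therefore fix $0<\vartheta<j2^{1-j}$ such that $(v-j)/(f-1)<\vartheta$ for all of them.

Take a balanced complete $(k-1)$-partite $(k-1)$-graph on $N$ vertices and keep each edge with probability $p=N^{-\vartheta}$. For each of these $\Gamma$, the expected number of copies of $\{F\cup g:g\in\Gamma\}$, with $F$ an $m$-set disjoint from $V(\Gamma)$, is $O(N^{m+v}p^f)=o(N^{k-1}p)$. Delete an edge from each copy. For some outcome, $\Omega(N^{k-1}p)$ edges remain.

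In an even subgraph of what remains, the link of a supported $m$-set is an even $j$-partite $j$-graph, and so it has more than $C$ vertices. By Lemma~\ref{lem:GKS} we have a barrier. It has a subgraph with $\comin=\Omega(Np)$.
\end{proof}

\subsection{Uniformity four}
Vertex links in a triangulation of $\bS^3$ are $2$-spheres. So a $3$-graph is a barrier if each of its even subgraphs has a non-planar vertex link. Our construction superimposes random structures at widely separated scales. This idea comes from Pyber, R\"odl, and Szemer\'edi~\cite{PRS}. Dellamonica et al.~\cite{DHL} proved a closely related lower bound for even subgraphs of bounded degree in linear hypergraphs.

\begin{proof}[Proof of Lemma~\ref{lem:barriers}(a)]
It suffices to construct the barrier on $X\cup Y$, where $X$ and $Y$ are disjoint sets of large even size $N$. Put
\[
t=\Bigl\lfloor\frac{\log N}{3000\log\log N}\Bigr\rfloor,\quad
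g=\Bigl\lfloor\frac{\log N}{2\log t}\Bigr\rfloor,\quad
K=t^{112},\quad
d_i=\lceil N^{0.9}\rceil K^{2i}\ \ (i\in[t]).
\]
Then $\sum_id_i<N$, $t^g\le N^{1/2}$ and $N^{2/g}\le t^5$. Using a $1$-factorisation of the complete graph, take edge-disjoint graphs $G_1,\dots,G_t$ on $Y$ with $G_i$ being $d_i$-regular. For $x\in X$ and $yy'\in G_i$, select the triple $xyy'$ with probability $1/(4d_i)$, independently of all others. We say that the triple and the pair $yy'$ have \emph{scale} $i$. With high probability, $(1+o(1))tN^2/8$ triples are selected.

\emph{Deletions.} We delete triples to ensure the following.
\begin{enumerate}[(Z1)]
\item No pair $xy\in X\times Y$ lies in two triples of the same scale.
\item The link of each $x\in X$ has girth at least $g$.
\item The link of each $y\in Y$ has girth at least $20$.
\end{enumerate}
For (Z1) we delete all offending triples. A selected triple offends with probability at most $1/2$. For (Z2) and (Z3) we delete one triple from each short cycle. The expected number of short cycles in the link of $x$ is at most $g\cdot Nt^g\cdot N^{-0.9}=o(N)$. The link of $y$ is bipartite between $X$ and $Y$. For $q\le9$, its expected number of $2q$-cycles is at most
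\[
\Bigl(N\sum_id_i(4d_i)^{-2}\Bigr)^q\le(tN^{0.1})^q=o(N).
\]
So we expect to delete at most $(1+o(1))tN^2/16$ triples. By Markov's inequality, with probability at least $1/4$ the remaining $3$-graph $Z$ has at least $tN^2/50$ edges.

\emph{Schemes.} Consider a sequence of cycles in $\bigcup_iG_i$, each of length at least $g$. Each cycle is given a starting vertex, a direction and a vertex $x\in X$, and the cycles are traversed in order. A step from $y$ to $y'$ on a cycle with vertex $x$ \emph{uses} the triple $xyy'$. If $yy'$ has scale $i$, the step is \emph{cheap} if $yy'$ has been traversed before and at most $d_i/K$ distinct pairs at $y$ have been traversed before. The sequence is a \emph{scheme of size $f$} if it has $f$ steps, they use distinct triples, and at least $f/16$ of them are cheap.

We bound the expected number of schemes of size $f$ that use only selected triples. There are at most $2^f$ choices for the lengths of the cycles, $2^f$ for the set of cheap steps and $t^f$ for the scales. There are at most $N^{2f/g}\le t^{5f}$ choices for the starting vertices and the vertices in $X$. Given the earlier steps, a step of scale $i$ has at most $d_i$ options, and at most $d_i/K$ if it is cheap. Its triple is selected with probability $1/(4d_i)$. So the expectation is at most
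\[
4^ft^{6f}\cdot4^{-f}K^{-f/16}=t^{-f}.
\]
The sum over $f\ge1$ is $o(1)$. We may therefore fix an outcome in which $Z$ has at least $tN^2/50$ edges and no scheme uses only triples of $Z$. Since there are at most $2N^2$ pairs, it remains to show that $Z$ is a barrier.

\emph{Planar links give a scheme.} Suppose that $\Sigma\subseteq Z$ is even, has $f$ edges and has only planar vertex links. Fix a non-isolated $y\in Y$. Let $f_y$ be its degree in $\Sigma$ and let $D_y=|N_\Sigma(y)\cap Y|$, so that $f_y\ge2D_y$. Call scale $i$ \emph{small at $y$} if $d_i\le D_y/K$, and \emph{large at $y$} if $d_i\ge KD_y$.

Since $d_{i+1}=K^2d_i$, at most one scale is neither small nor large. Every pair $xy$ with $x\in X$ that is supported in $\Sigma$ lies in at least two triples of $\Sigma$, which have distinct scales by (Z1). So this one scale accounts for at most $f_y/2$ triples at $y$.

The link of $y$ in $\Sigma$, without its isolated vertices, has $f_y$ edges, minimum degree at least $2$ and girth at least $20$. By Euler's formula it has at least $0.9f_y$ vertices, so $\sum_v(\deg v-2)\le f_y/5$. At most $2D_y/K\le f_y/K$ of its vertices $y'$ form a pair of small scale with $y$. Their degrees sum to at most $2f_y/K+f_y/5\le f_y/4$. Consequently, at least $f_y/4$ triples at $y$ have a scale that is large at $y$.

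Call a pair in $Y$ \emph{large} if its scale is large at one of its two vertices. As $\sum_yf_y=2f$, at least $f/4$ triples of $\Sigma$ contain a large pair. The link in $\Sigma$ of each $x\in X$ has even degrees, so it decomposes into cycles. These have length at least $g$ by (Z2). List all these cycles in any order, each with its vertex $x$ and an arbitrary starting vertex, and direct them uniformly at random.

Every pair in $Y$ supported in $\Sigma$ is traversed at least twice, by different cycles. So at least $f/8$ steps repeat a large pair, and which steps these are does not depend on the directions. With probability at least $1/2$, such a step leaves a vertex $y$ at which its scale $i$ is large. It is then cheap, because $D_y\le d_i/K$. Hence some choice of directions gives at least $f/16$ cheap steps. This is a scheme using only triples of $Z$, a contradiction.
\end{proof}

\end{document}
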